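# A short proof of the upper bounds for signature codes and binary $B_t$ codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fan, Gu, Hachimori and Miao bounded the size and rate of $t$-signature codes by appealing to extremal graph theory and to earlier theorems on $B_t$ codes. The deepest input is the Cohen–Litsyn–Zémor bound $0.5753$ for $t=2$. We give short self-contained proofs of their three upper-bound theorems, with slightly better constants. The case $t=2$ needs one $2\times2$ matrix and the Schur product theorem, and no orthogonal polynomials. All the rate bounds for $t\ge3$ follow from one collision estimate.

## 1. Introduction

A set $C\subseteq\{0,1\}^n$ is a *$t$-signature code* if no two distinct nonempty subsets of size at most $t$ have a common convex combination with positive coefficients. Let $A(n,t)$ be the largest size of such a code, and let $R(t)=\limsup_n \frac1n\log A(n,t)$.

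Logarithms are to base 2, and $h$ is the binary entropy function. We write $H_s$ for the entropy of $\mathrm{Bin}(s,\frac12)$ and put $g_s=\log(s+1)+\frac{s}{s+1}$.

We take the main theorem of [1] to be its first announced result, the upper bounds for general signature codes. The following statement collects all three theorems of [1, Section III]. The separate results of [1] on constant-weight codes, constructions and noise are not considered here.

**Theorem 1** ([1]).

(a) $R(2)\le0.5753$ and $R(4)\le0.4451$.

(b) For $t=3$ and $5\le t\le10$, with $s=\lceil t/2\rceil$, we have $R(t)\le\big(s/H_s+(t-s)/g_s\big)^{-1}$. For $t\ge11$ we have $R(t)\le H_t/t$.

(c) For large $t$, $R(t)\le(\log t+\log(\pi e/2))/(2t)+O(t^{-3})$.

(d) For $n,t\ge2$,
$$
A(n,t)\le\begin{cases}(2t-3)\big(2^{\frac{(t+2)n}{2t+2}+1}+2^{\frac{tn}{2t+2}}\big),&t\text{ even},\\[2pt]
(2t-3)\big(2^{\frac{(t+1)n}{2t}}+2^{\lceil n/2\rceil}+2^{\lfloor n/2\rfloor}\big),&t\text{ odd}.\end{cases}
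$$

(e) For $n\ge2$, $A(n,2)\le2^{n-m}+2^m(2^m-1)/2$, where $m$ is the integer nearest to $n/3$.

Call $C\subseteq\{0,1\}^n$ a *$B_t$ code* if distinct multisets of $t$ codewords have distinct sums in $\mathbb Z^n$. Write $B(n,t)$ and $R_B(t)$ for the corresponding maximum size and rate.

As observed in [1], every $t$-signature code is a $B_t$ code. Indeed, if two distinct $t$-multisets have the same sum, cancel their common terms and divide by the number of terms left on each side. This gives equal convex combinations with disjoint supports. Hence $A(n,t)\le B(n,t)$.

### Previous proofs

In [1], parts (d) and (e) are deduced from bounds of Naor–Verstraëte and Roman on bipartite graphs. Parts (a)–(c) are obtained by quoting the same bounds for $R_B(t)$. For $t\ge3$ these are due to D'yachkov and Rykov (see [2–4] and the attributions in [1]).

For $t=2$, Lindström [5] proved $R_B(2)\le0.6$. Cohen, Litsyn and Zémor [6] improved this to $0.57525$, which is still the value quoted in 2026 [7]. Their method, as described in [7], compares the $B_2$ condition with a linear-programming lower bound on the distance distribution of a code [8]. That lower bound uses the machinery of the second McEliece–Rodemich–Rumsey–Welch (MRRW) bound [9], namely Hahn polynomials and their asymptotics.

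The known simplifications of the MRRW bounds do not remove this difficulty. The elementary proofs in [10, 11] give only the first MRRW bound, which is too weak here. The spectral method of [12] still uses Hahn polynomials for the second. The recent approaches use quantum measurements [13], or Schur–Weyl duality and the Keyl–Werner theorem [14].

### What is new

We prove the following theorem from scratch and deduce Theorem 1 from it in Section 5.

**Theorem 2.** Let $t\ge2$.

(i) $R_B(2)\le 23/40=0.575$.

(ii) Let $s$ be an integer with $t/2\le s\le t$, let $0\le\mu\le1$, and put $L=(1-\mu)H_s+\mu H_{s+1}$. Then
$$R_B(t)\le\max\Big\{\frac Lt,\ \frac{L-\mu}{s}\Big\}.$$

(iii) As $t\to\infty$, $R_B(t)\le(\log t+\log(\pi e/4)+o(1))/(2t)$.

(iv) $B(n,t)\le t\,(t+1)^{n/t}$, and $B(n,2)\le2^{n-m}+(3^m-1)/2$ for every integer $0\le m\le n$.

The main contribution is the proof of (i). It uses a single eigenspace of the Johnson scheme, chosen by pigeonhole and never identified. We therefore need no formula for eigenvalues, dimensions, recurrences or zeros. The second contribution is to derive all the rate bounds for $t\ge3$ from Lemma 5. Part (iv) is routine counting, and shows that the graph theory in [1] is unnecessary.

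Only textbook facts are assumed: the spectral theorem, the Schur product theorem, Cauchy interlacing, Stirling's formula, Parseval's identity, the Hölder and Jensen inequalities, and basic properties of entropy. The improved constants are a by-product. In particular, we do not claim that $0.575$ is beyond the method of [6].

We will use twice that in a $B_2$ code **the differences $a-b$ with $a\ne b$ are all distinct**. Indeed, $a-b=a'-b'$ gives $\{a,b'\}=\{a',b\}$ as multisets, so $a=a'$ and $b=b'$.

## 2. The case $t=2$

Padding codewords with zeros, we may assume that $n$ is a large multiple of 40. Let $J$ be the set of binary words of weight $n/8$, let $d$ be Hamming distance, and put $\delta=3/20$.

We write $\circ$ for the entrywise product of matrices and $\langle F,G\rangle=\sum_{x,y}F(x,y)G(x,y)$. If $F$ and $G$ are positive semidefinite (PSD), then $F\circ G$ is PSD and $\langle F,G\rangle\ge0$.

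Let $\mathcal A$ be the space of real $J\times J$ matrices whose $(x,y)$ entry depends only on $d(x,y)$. These are exactly the matrices invariant under permutations of the $n$ coordinates, so $\mathcal A$ is closed under both ordinary and entrywise products. Its members are all symmetric, so they commute. By the spectral theorem, $\mathcal A$ has a basis $E_0,\dots,E_{n/8}$ of orthogonal projections onto mutually orthogonal subspaces.

Let $E$ be one of these projections and $N$ its rank. Since $\langle E,E\rangle=N$,
$$\mathbb P(x,y)=E(x,y)^2/N$$
is a probability distribution on $J\times J$. We regard matrices as random variables on this space and write $\mathbb E$ for expectation. Every diagonal entry of $E$ equals $N/|J|$, so
$$\mathbb P(x=y)=N/|J|.\tag{1}$$

**Lemma 3.** If $f\in\mathcal A$ is PSD and $g$ is any PSD $J\times J$ matrix, then $\mathbb Eg\ge0$ and $\mathbb E[f\circ g]\ge\mathbb Ef\cdot\mathbb Eg$.

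*Proof.* First, $N\,\mathbb Eg=\langle E,g\circ E\rangle\ge0$. Next, $f\circ E$ is a PSD member of $\mathcal A$, so it is a nonnegative combination of the $E_j$. The coefficient of $E$ is $\langle f\circ E,E\rangle/N=\mathbb Ef$. Thus $f\circ E-(\mathbb Ef)E$ is PSD, and
$$0\le\langle f\circ E-(\mathbb Ef)E,\ g\circ E\rangle=N\big(\mathbb E[f\circ g]-\mathbb Ef\cdot\mathbb Eg\big).\qquad\square$$

Let $\tau$ be the smaller root of $\tau(1-\tau)=1/64$. Then $\tau<0.016$.

**Lemma 4.** The projection $E$ can be chosen so that $\mathbb P(d(x,y)=\delta n)\ge n^{-4}$ and $N\le2^{(h(\tau)+o(1))n}$.

*Proof.* Let
$$Q=\frac1{\sqrt{40}}\begin{pmatrix}\sqrt{32}&\sqrt3\\ \sqrt3&\sqrt2\end{pmatrix},$$
with rows and columns indexed by $\{0,1\}$. Its squared entries sum to 1 and its determinant is $1/8$. So its eigenvalues are $\sqrt\tau$ and $\sqrt{1-\tau}$. The restriction $K$ of $Q^{\otimes n}$ to $J\times J$ is a positive definite member of $\mathcal A$. Write $K=\sum_jc_jE_j$, with all $c_j>0$.

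Let $T$ be the set of pairs in $J\times J$ at distance $\delta n$. These are exactly the pairs of words in which the patterns $00,01,10,11$ occur with frequencies $\frac{32}{40},\frac3{40},\frac3{40},\frac2{40}$. These are also the expected frequencies under the product distribution $Q^{\otimes n}(x,y)^2$. So $\sum_TK(x,y)^2$ is the probability that a multinomial vector equals its mean. By Stirling's formula it has order $n^{-3/2}$, and hence exceeds $n^{-2}$.

Thus $K$ has norm at least $n^{-1}$ in $\ell^2(T)$. By the triangle inequality, one of its at most $n$ terms, say $cE$, has norm at least $n^{-2}$ there. Squaring gives
$$c^2N\cdot\mathbb P(T)\ge n^{-4}.\tag{2}$$

Now $c$ is an eigenvalue of $K$ of multiplicity at least $N$. By interlacing, $Q^{\otimes n}$ has at least $N$ eigenvalues that are at least $c$. Summing the $2(1-\varepsilon)$-th powers of its eigenvalues gives, for $0\le\varepsilon<1$,
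$$N^{\varepsilon}(c^2N)^{1-\varepsilon}=Nc^{2(1-\varepsilon)}\le\big(\tau^{1-\varepsilon}+(1-\tau)^{1-\varepsilon}\big)^n.\tag{3}$$

At $\varepsilon=0$ this says $c^2N\le1$, so (2) gives $\mathbb P(T)\ge n^{-4}$. Inequality (2) also gives $c^2N\ge n^{-4}$, so for $\varepsilon>0$ inequality (3) yields
$$\limsup_n\frac{\log N}n\le\frac1\varepsilon\log\big(\tau^{1-\varepsilon}+(1-\tau)^{1-\varepsilon}\big).$$
The right side tends to $h(\tau)$ as $\varepsilon\to0$. $\square$

**Proof of Theorem 2(i).** Take $E$ from Lemma 4, and let $C$ be a $B_2$ code of size $M$. With $\oplus$ denoting addition modulo 2, put
$$r(x,y)=|(C\oplus x)\cap(C\oplus y)|\qquad(x,y\in J).$$
This is the Gram matrix of the indicator functions of the sets $C\oplus x$. Subtracting the mean $M/2^n$ from each indicator shows that the matrix with entries $r(x,y)-M^2/2^n$ is also PSD. By Lemma 3,
$$\rho:=\mathbb Er\ge M^2/2^n.\tag{4}$$

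We have $r(x,x)=M$. For $x\ne y$, the number $r(x,y)$ counts the pairs $(a,b)\in C^2$ with $a\oplus b=x\oplus y$. Their integer differences $a-b$ are distinct, and each is $\pm1$ on the support of $x\oplus y$ and zero elsewhere. Hence $r(x,y)\le2^{d(x,y)}$ for $x\ne y$.

Fix $0<\varepsilon<1$ and put $f(x,y)=2^{-\varepsilon d(x,y)}$. This matrix lies in $\mathcal A$. It is PSD because it is a principal submatrix of a tensor power of $\left(\begin{smallmatrix}1&2^{-\varepsilon}\\2^{-\varepsilon}&1\end{smallmatrix}\right)$. Off the diagonal, $f(x,y)r(x,y)\le r(x,y)^{1-\varepsilon}$. Applying in turn Lemma 4, Lemma 3, equation (1) and Jensen's inequality,
$$
n^{-4}2^{-\varepsilon\delta n}\rho\ \le\ \mathbb Ef\cdot\mathbb Er\ \le\ \mathbb E[f\circ r]\ \le\ \frac{MN}{|J|}+\mathbb E\big[r(x,y)^{1-\varepsilon}\big]\ \le\ \frac{MN}{|J|}+\rho^{1-\varepsilon}.
$$
Divide by $\rho$ and use (4):
$$n^{-4}2^{-\varepsilon\delta n}\le\frac{2^nN}{M|J|}+\Big(\frac{2^n}{M^2}\Big)^{\varepsilon}.$$
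One of the two terms on the right is at least half the left side. Since $|J|=2^{(h(1/8)+o(1))n}$, letting $n\to\infty$ and then $\varepsilon\to0$ gives
$$R_B(2)\le\max\Big\{1-h(\tfrac18)+h(\tau),\ \frac{1+\delta}2\Big\}.$$
Finally, $h(1/8)>0.5435$ and $h(\tau)<h(0.016)<0.1184$. So the first entry is less than $0.5749$, while the second equals $0.575$. $\square$

*Remark.* The first entry is the expression minimized in the second MRRW bound, at relative distance $3/20$ and parameter $u=1/4$. The entries of $Q$ were chosen to keep the arithmetic simple.

The positivity framework is Delsarte's [15], and testing against a multiplier times a square goes back to [9]. A nonlinear multiplier is used for the first MRRW bound in [11]. Tensor powers are used as test operators in [14], together with Perron–Frobenius theory and the Keyl–Werner theorem. Here the triangle inequality and interlacing suffice.

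## 3. The rate bounds for larger $t$

We smooth a sum of codewords by adding a random point of a box. For Sidon sets of integers this idea is due to Erdős and Turán [16].

**Lemma 5.** Let $C$ be a $B_t$ code of size $M$, let $t/2\le s\le t$, and let $\Omega\subset\mathbb Z^n$ be finite and nonempty. Let $X_1,\dots,X_s$ be uniform on $C$ and $W$ uniform on $\Omega$, all independent. Then
$$H(X_1+\dots+X_s+W)\ge\min\{t\log M,\ s\log M+\log|\Omega|\}-O_t(1).$$

*Proof.* With primes denoting independent copies, let
$$F_j=\Pr(X_1+\dots+X_j+W=X_1'+\dots+X_j'+W').$$
By Parseval, $F_j=\int|\varphi|^{2j}|\omega|^2$, where $\varphi$ and $\omega$ are the characteristic functions of $X_1$ and $W$, and the integral is over the torus with its probability measure. Since $F_0=1/|\Omega|$, Hölder's inequality gives
$$F_{s-1}\le F_s^{1-1/s}|\Omega|^{-1/s}.$$

The collisions in which some $X_i$ equals some $X_k'$ contribute at most $s^2F_{s-1}/M$ to $F_s$.

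For the other collisions, condition on $W$, $W'$ and $2s-t$ of the $X_k'$. The remaining $t$ variables must form disjoint multisets $U,V$, of sizes $s$ and $t-s$, with $\sum U-\sum V$ prescribed. Such a pair is unique. Indeed, if $U^*,V^*$ is another, the $B_t$ property gives $U\uplus V^*=U^*\uplus V$. As $U$ is disjoint from $V$, this forces $U=U^*$, and then $V=V^*$. So these collisions contribute at most $t!/M^t$.

Altogether,
$$F_s\le\frac{t!}{M^t}+\frac{s^2}{M}F_s^{1-1/s}|\Omega|^{-1/s}.$$
Hence $F_s\le2\,t!/M^t$ or $F_s\le(2s^2)^s/(M^s|\Omega|)$. By Jensen's inequality, the entropy is at least $-\log F_s$. $\square$

The next lemma is classical [17, 18]. We include a proof, whose first step is Hoeffding's comparison with the binomial distribution [19].

**Lemma 6.** A sum $S$ of $k$ independent Bernoulli variables has entropy at most $H_k$.

*Proof.* Use natural logarithms in this proof, also in $H$ and $h$. We may assume $k\ge2$ and $\mathbb ES=kp$ with $0<p<1$. The function $\ell(j)=-\ln\binom kj$ has second difference
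$$\Delta^2\ell(j)=\ln\Big(1+\frac1{j+1}\Big)+\ln\Big(1+\frac1{k-1-j}\Big)>0\qquad(0\le j\le k-2).$$
Gibbs' inequality against $\mathrm{Bin}(k,p)$ gives $H(S)\le kh(p)+\mathbb E\ell(S)$.

If two of the variables have parameters $p_1,p_2$, and $Z$ is the sum of the others, then
$$\mathbb E\ell(S)=\mathbb E\ell(Z)+(p_1+p_2)\,\mathbb E\Delta\ell(Z)+p_1p_2\,\mathbb E\Delta^2\ell(Z).$$
When $p_1<p<p_2$, move $p_1$ and $p_2$ towards each other, with their sum fixed, until one equals $p$. This increases $p_1p_2$ and hence $\mathbb E\ell(S)$. Repeating, we get
$$H(S)\le G(p):=kh(p)+\mathbb E\ell(\mathrm{Bin}(k,p)),$$
and $G(p)$ is the entropy of $\mathrm{Bin}(k,p)$.

With $Y\sim\mathrm{Bin}(k-2,p)$,
$$G''(p)=-\frac kp-\frac k{1-p}+k(k-1)\,\mathbb E\Delta^2\ell(Y)\le0.$$
The inequality uses $\ln(1+x)\le x$, the identity $\mathbb E\frac1{Y+1}=\frac{1-(1-p)^{k-1}}{(k-1)p}$, and its analogue for $k-2-Y$. So $G$ is concave and symmetric about $1/2$, where it is therefore largest. $\square$

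**Proof of Theorem 2(ii).** Take $\Omega=\{0,1\}^m\times\{0\}^{n-m}$ with $m=\lfloor\mu n\rfloor$. Each of the first $m$ coordinates of $X_1+\dots+X_s+W$ is a sum of $s+1$ independent Bernoulli variables. Each other coordinate is a sum of $s$ of them. Lemmas 5 and 6 and subadditivity of entropy give
$$\min\{t\log M,\ s\log M+m\}\le(n-m)H_s+mH_{s+1}+O_t(1).$$
Divide by $n$ and let $n\to\infty$. $\square$

**Proof of Theorem 2(iii).** Take $s=\lceil t/2\rceil$ and $\Omega=\{1,\dots,k\}^n$ with $k=\lceil t^{1/3}\rceil$. Each coordinate of $X_1+\dots+X_s+W$ has variance at most $s/4+(k^2-1)/12$.

Adding an independent uniform variable on $[0,1]$ to an integer variable turns its entropy into differential entropy and adds $1/12$ to its variance. The Gaussian maximizes differential entropy for a given variance, so each coordinate has entropy at most
$$L'=\tfrac12\log\big(2\pi e(s/4+k^2/12)\big)=\tfrac12\log(\pi et/4)+o(1).$$
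Lemma 5 now gives $R_B(t)\le\max\{L'/t,\ (L'-\log k)/s\}$. The two entries are asymptotic to $\frac{\log t}{2t}$ and $\frac{\log t}{3t}$, so the first is the larger for large $t$. $\square$

## 4. The finite-length bounds

**Proof of Theorem 2(iv).** A $B_t$ code of size $M$ has at least $M^t/t!$ multisets of size $t$. Their sums are distinct points of $\{0,\dots,t\}^n$. Since $t!\le t^t$, we get $M\le t(t+1)^{n/t}$.

For $t=2$, group the codewords by their last $n-m$ coordinates, as in [5]. In each nonempty group, subtract the lexicographically least word from each of the others. This gives at least $M-2^{n-m}$ distinct vectors in $\{-1,0,1\}^m\times\{0\}^{n-m}$, each with first nonzero entry $+1$. There are only $(3^m-1)/2$ such vectors. $\square$

## 5. Deduction of Theorem 1

Recall that $A(n,t)\le B(n,t)$, and so $R(t)\le R_B(t)$.

**Parts (a) and (b).** For $t=2$, use (i). For $t\ge11$, use (ii) with $s=t$ and $\mu=0$. For $3\le t\le10$, use (ii) with $s=\lceil t/2\rceil$ and $\mu$ as in the table. The entropies needed are, to six decimals,
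$$H_2=1.5,\quad H_3=1.811278,\quad H_4=2.030639,\quad H_5=2.198192,\quad H_6=2.333362.$$

| $t$ | $\mu$ | Bound from (ii), rounded up | Bound in Theorem 1, rounded down |
|---|---|---|---|
| 3 | 0.56 | 0.5582 | 0.5626 |
| 4 | 0.89 | 0.4443 | 0.4451 |
| 5 | 1 | 0.4062 | 0.4195 |
| 6 | 1 | 0.3436 | 0.3640 |
| 7 | 1 | 0.3141 | 0.3412 |
| 8 | 1 | 0.2996 | 0.3075 |
| 9 | 1 | 0.2667 | 0.2902 |
| 10 | 1 | 0.2667 | 0.2675 |

**Part (c).** This follows from (iii), even without the error term, since $\log(\pi e/4)=\log(\pi e/2)-1$.

**Part (d).** For $t\ge3$ we have $t\le2t-3$. By (iv), it is enough to check that $\frac1t\log(t+1)$ is at most $\frac{t+1}{2t}$ for odd $t$ and at most $\frac{t+2}{2t+2}$ for even $t$. For $t=3,4,5$ this says $4\le2^2$, $5^5\le2^{12}$ and $6\le2^3$. For $t\ge6$ we have $\frac1t\log(t+1)\le\frac12$.

For $t=2$, take $m=\lceil n/3\rceil$ in (iv). Then $2^{n-m}\le2^{2n/3}$ and $(3^m/2)^3\le\frac98\,3^n\le4^n$. So $B(n,2)\le2^{2n/3+1}$.

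**Part (e).** Every nonzero vector of $\{-1,0,1\}^m$ is a difference of two distinct binary words, so $3^m-1\le2^m(2^m-1)$. Now apply (iv). $\blacksquare$
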